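\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\P{\mathbb P}\def\B{\mathbb B}
\def\K{\mathrm K}\def\T{\mathrm T}\def\BB{\mathrm B}
\def\MG{M^{\mathrm G}}\def\MK{M^{\mathrm K}}\def\XT{X^{\mathrm T}}
\def\OO{\mathcal O}\def\XX{\mathcal X}
\def\TT{(\mathrm T^*)}\def\tors{\mathrm{tors}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Distinguishing the compactifications of Deligne--Mostow varieties]
{Distinguishing the Compactifications of Deligne--Mostow Varieties}
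\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Deligne--Mostow variety has two natural compactifications with finite quotient singularities, the Kirwan blow-up and the toroidal compactification. We prove that, unless the period map identifies them, they have different integral cohomology rings and different derived categories, although their Betti numbers agree. The theorem holds for any number of points, all weights and all products of symmetric groups. It follows from a strict inequality between the defects of integral Poincar\'e duality of the two spaces. For the ball quotients of Deligne and Mostow, arithmetic or not, we also show that in this situation the two spaces are not $K$-equivalent and the Kirwan pair is not log canonical. This answers two questions of Hulek and Maeda, whose numerical criterion we correct along the way.
\end{abstract}

\maketitle

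\section{Introduction}

\subsection{Background}
A moduli space which is both a GIT quotient and a ball quotient can be compactified in two ways with only finite quotient singularities: by Kirwan's blow-up \cite{Kir85}, and toroidally \cite{AMRT10}. Casalaina-Martin, Grushevsky, Hulek and Laza \cite{CMGHL23} found that for cubic surfaces the period map does not identify the two spaces, even though their Betti numbers agree, and went on to compare them as abstract varieties. In general one can ask:

\begin{prob}\label{prob}
If the period map does not extend to an isomorphism between the two compactifications, can they still be isomorphic, homotopy equivalent, derived equivalent or $K$-equivalent?
\end{prob}

We study this problem for points on $\P^1$. Let $n\ge5$ and $d=n-3$, and let $w_1,\dots,w_n\in(0,1)$ be rational weights with sum $2$. A \emph{colouring} is a partition of $\{1,\dots,n\}$ into sets $S_c$ on each of which $w$ is constant. Put
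\[
W=\prod_c\Sigma_{|S_c|},\qquad \mathcal P=(\P^1)^n/W=\prod_c\P^{|S_c|},\qquad \MG=\mathcal P/\!/_w\PGL_2(\C).
\]
Let $\MK\to\MG$ be the Kirwan blow-up for the action on $\mathcal P$. Let $\MK_w$ be the Kirwan blow-up for the action on $(\P^1)^n$, which is a moduli space of weighted pointed curves \cite{KM11}, and put
\[
\XT=\MK_w/W .
\]
We call $\MK$ and $\XT$ \emph{naturally isomorphic} if they are isomorphic over $\MG$.

A \emph{pair} $(w,S)$ stands for the colouring whose classes are $S$ and the singletons outside $S$. It satisfies $\Sigma$INT if, for all $i\ne j$ with $w_i+w_j<1$, the number $(1-w_i-w_j)^{-1}$ lies in $\frac12\Z$ when $i,j\in S$, and in $\Z$ otherwise.

\begin{thm}[\cite{DM86,Mos86}]\label{thm:DM}
Suppose that $(w,S)$ satisfies $\Sigma\mathrm{INT}$. Then the period map identifies the stable locus of $\MG$ with $\B^d/\Gamma$ for a lattice $\Gamma$, and the other points of $\MG$ with the cusps. On $M_{0,n}$ the period map is a local isomorphism to $\B^d$. If $w_i+w_j<1$, it has the form $u\mapsto u^{1-w_i-w_j}$ transversally to the divisor $D_{ij}$ where the points $i,j$ collide.
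\end{thm}

For arithmetic $\Gamma$, Gallardo, Kerr and Schaffler \cite[Theorem 1.1]{GKS21} proved that $\XT$ is the toroidal compactification. This remains true for non-arithmetic $\Gamma$ (Proposition \ref{prop:toroidal}).

Hulek and Maeda \cite{HM25b} considered all pairs with $\Gamma$ arithmetic and not cocompact, of which they list 85. Their main result \cite[Theorem 1.4]{HM25b} is a numerical criterion for $\MK$ and $\XT$ to be naturally isomorphic. In \cite[Remark 1.10]{HM25b} they leave two questions open for the remaining pairs: whether the Kirwan pair always fails to be log canonical, and whether $\MK$ and $\XT$ can be $K$-equivalent. Both had been settled for $8$ and for $12$ unordered points \cite{HM25a,HKM24}. In these two cases the Betti numbers were also shown to agree, and for $12$ points the associated stacks were shown not to be derived equivalent.

\subsection{Main results}
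Call $I\subset\{1,\dots,n\}$ \emph{balanced} if $\sum_{i\in I}w_i=1$. Consider the condition
\begin{quote}
$\TT$\quad No balanced set with at least three elements contains two indices of the same colour.
\end{quote}

\begin{thm}\label{thm:main}
For every $n\ge5$, every $w$ and every colouring, $\MK$ and $\XT$ have the same Betti numbers, and the following are equivalent.
\begin{enumerate}
\item Condition $\TT$ holds.
\item $\MK$ and $\XT$ are naturally isomorphic.
\item $\MK$ and $\XT$ are isomorphic as abstract varieties.
\item $\MK$ and $\XT$ are homotopy equivalent.
\item $H^*(\MK,\Z)\cong H^*(\XT,\Z)$ as graded rings.
\item $D^b(\mathrm{Coh}\,\MK)\cong D^b(\mathrm{Coh}\,\XT)$ as $\C$-linear triangulated categories.
\end{enumerate}
\end{thm}

In general there are many cusps of different types. An abstract equivalence need not respect them, and their contributions to an invariant can cancel. For the stringy Euler number, for instance, a cusp can contribute with either sign; see \eqref{eq:euler}. The main point of this paper is an invariant to which all cusps contribute in the same direction. For a projective variety $X$ of dimension $d$ with quotient singularities, let $P_k\colon H^k(X,\Z)\to H_{2d-k}(X,\Z)$ be the cap product with the fundamental class. We define the \emph{duality defect}
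\[
\tau(X)=\prod_k\left(\frac{|\operatorname{coker}P_k|}{|\ker P_k|}\right)^{(-1)^k}\in\Q_{>0}.
\]

\begin{thm}\label{thm:ineq}
For every $n\ge5$, every $w$ and every colouring,
\[
\tau(\MK)\ge\tau(\XT),
\]
with equality if and only if $\TT$ holds.
\end{thm}

Proposition \ref{prop:formula} gives a closed formula for the ratio of the two sides.

Now assume $\Sigma$INT. Let $\Delta^{\BB}$ be the closure in $\MG$ of the branch divisor of $\B^d\to\B^d/\Gamma$, with standard coefficients. Let $\Delta^{\K}$ on $\MK$ and $\Delta^{\T}$ on $\XT$ be its strict transform plus the reduced exceptional divisor. As in \cite{HKM24}, we call $X$ and $X'$ \emph{$K$-equivalent} if there are birational morphisms $f\colon Z\to X$ and $g\colon Z\to X'$ from a smooth projective variety with $f^*K_X\sim_\Q g^*K_{X'}$. The birational map $gf^{-1}$ is arbitrary.

\begin{thm}\label{thm:birational}
Let $(w,S)$ satisfy $\Sigma\mathrm{INT}$, with $\Gamma$ arithmetic or not. Then conditions {\rm(1)--(6)} are also equivalent to each of the following.
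\begin{enumerate}\setcounter{enumi}{6}
\item The pair $(\MK,\Delta^{\K})$ is log canonical.
\item $\MK$ and $\XT$ are $K$-equivalent.
\item The smooth Deligne--Mumford stacks canonically associated with $\MK$ and $\XT$ are derived equivalent.
\end{enumerate}
\end{thm}

This solves Problem \ref{prob} for all Deligne--Mostow pairs and answers both questions of Hulek and Maeda. We do not know whether (8) and (9) are equivalent to (1) for arbitrary weights and colourings.

\begin{rem}
The criterion (T) in \cite[Theorem 1.4]{HM25b} excludes only balanced sets containing at least \emph{three} elements of $S$. It is weaker than $\TT$. Thus the ``only if'' part of that theorem is contained in Theorem \ref{thm:main}, whereas its ``if'' part needs $\TT$ in place of (T). Example \ref{ex:surface} shows this directly for a surface.
\end{rem}

\subsection{Organisation of the paper}
Section \ref{sec:local} describes both spaces over a cusp. In Section \ref{sec:proof} we compute the duality defect and prove Theorems \ref{thm:main} and \ref{thm:ineq}. Section \ref{sec:birational} contains the proof of Theorem \ref{thm:birational}. We work over $\C$, and $\int\varphi\,d\chi$ denotes the integral of a constructible function with respect to the Euler characteristic.

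\section{Local structure at the cusps}\label{sec:local}

For any $w$, we call the strictly semistable points of $\MG$ \emph{cusps}. They correspond to the $W$-orbits of partitions $\{I,J\}$ of $\{1,\dots,n\}$ into two balanced sets. Away from the cusps, $\MK$ and $\XT$ coincide with $\MG$.

Let $m_1,\dots,m_r$ be the nonzero numbers among the $|I\cap S_c|$. The \emph{degrees} of $I$ form the list $a=(a_1,\dots,a_p)$, with $p=|I|-1$, obtained from
\[
(1,\dots,m_1,\ 1,\dots,m_2,\ \dots,\ 1,\dots,m_r)
\]
by deleting one entry $1$. They are the degrees of the basic invariants of $W_I=\prod\Sigma_{m_c}$ on the sum-zero hyperplane in $\C^I$. Let $b=(b_1,\dots,b_q)$ be the degrees of $J$, so that $p+q=d+1$.

We call the cusp \emph{good} if both lists are constant, and \emph{bad} otherwise. The list $a$ is non-constant exactly if $|I|\ge3$ and some $m_c\ge2$, and it then contains two consecutive integers. So $\TT$ says that all cusps are good. The cusp is \emph{symmetric} if an element of $W$ exchanges $I$ and $J$. In that case we order the degrees so that $a=b$.

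Let $Y^{\K}$ and $Y^{\T}$ be the quotients of $(\C^p\setminus0)\times(\C^q\setminus0)\times\C$ by the following actions of $(\lambda,\mu)\in(\C^\times)^2$:
\begin{align}
(x_i,y_j,z)&\mapsto(\lambda^{a_i}\mu\,x_i,\ \lambda^{-b_j}\mu\,y_j,\ \mu^{-1}z),\label{eq:K}\\
(x_i,y_j,z)&\mapsto(\lambda^{a_i}x_i,\ \mu^{b_j}y_j,\ (\lambda\mu)^{-1}z).\label{eq:T}
\end{align}
Since $n\ge5$, one of the lists $a,b$ has greatest common divisor $1$, so both actions are faithful. If $a=b$, then $\iota(x,y,z)=(y,x,z)$ induces an involution on both quotients. The next lemma is a Luna slice computation of the kind used in \cite{CMGHL23,HM25a,HM25b}.

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item Near the fibre over the cusp, $\MK$ and $\XT$ are analytically isomorphic to neighbourhoods of $\{z=0\}$ in $Y^{\K}$ and $Y^{\T}$, or in $Y^{\K}/\iota$ and $Y^{\T}/\iota$ if the cusp is symmetric.
\item Over a good cusp the natural map $\MK\dashrightarrow\XT$ is an isomorphism. Over a bad cusp the two exceptional divisors define different valuations.
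\end{enumerate}
\end{lem}

\begin{proof}
(1) Place the points of $I$ near $0$, with coordinates $\xi_i$, and those of $J$ near $\infty$, with inverse coordinates $\eta_j$. The tangent space to the orbit of $\xi=\eta=0$ is spanned by $\sum\partial_{\xi_i}$ and $\sum\partial_{\eta_j}$. Hence
\[
\widetilde V=\widetilde V_+\oplus\widetilde V_-=\Bigl\{\sum\xi_i=0\Bigr\}\oplus\Bigl\{\sum\eta_j=0\Bigr\}
\]
is a Luna slice in $(\P^1)^n$, on which the stabilizer $\C^\times$ has weights $1$ and $-1$.

Near the image of this point, $\mathcal P$ is \'etale locally $\C^I/W_I\times\C^J/W_J$. This is the product of $V=\widetilde V/(W_I\times W_J)$ and a plane with coordinates $\sum\xi_i,\sum\eta_j$. So $V$ is a Luna slice for $\mathcal P$, compatible with $\widetilde V$. The basic invariants give coordinates $x_i,y_j$ on $V$ of weights $a_i,-b_j$. The stabilizer is $\C^\times$, extended in the symmetric case by the involution exchanging $x$ and $y$.

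To obtain $\MK$ we blow up $0\in V$, remove the strict transforms of $\{x=0\}$ and $\{y=0\}$, which form the unstable locus, and divide by the stabilizer. Writing the blow-up as $(x,y,z)\mapsto(zx,zy)$ gives \eqref{eq:K}.

Applied to $\widetilde V$, the same procedure gives the total space of $\OO(-1,-1)$ over $\P(\widetilde V_+)\times\P(\widetilde V_-)$, with fibre coordinate $z^2$. After renaming this coordinate $z$, we get \eqref{eq:T} with all degrees equal to $1$, and the map to $\widetilde V/\!/\C^\times$ is $(\xi,\eta,z)\mapsto(z\xi,\eta)$. Dividing by the stabilizer of $\{I,J\}$ in $W$ gives the description of $\XT$.

(2) The quotient $V/\!/\C^\times$ is the affine toric variety of the image of the positive orthant in $\mathbb R^{p+q}/\mathbb R(a,-b)$. The maps from $Y^{\K}$ and $Y^{\T}$ are $(zx_i,zy_j)$ and $(z^{a_i}x_i,y_j)$. They are the star subdivisions at the images of $(1,\dots,1)$ and $(a,0)$. These rays coincide if and only if $a$ and $b$ are both constant. In the symmetric case both rays are $\iota$-invariant, so the conclusion passes to the quotient.
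\end{proof}

Let $o_{ij}^{\K}\in Y^{\K}$ and $o_{ij}^{\T}\in Y^{\T}$ be the points at which only $x_i$ and $y_j$ are nonzero. Setting $x_i=y_j=1$ gives a chart $\C^d/G$ with coordinates $x_k$ $(k\ne i)$, $y_l$ $(l\ne j)$ and $z$. At $o_{ij}^{\K}$,
\begin{equation}\label{eq:chart}
G=\mu_{a_i+b_j}\quad\text{acts with weights}\quad a_k-a_i,\quad b_j-b_l,\quad a_i .
\end{equation}
At $o_{ij}^{\T}$, the group $G=\mu_{a_i}\times\mu_{b_j}$ acts by \eqref{eq:T}. Over a symmetric cusp, $o_{ij}$ is identified with $o_{ji}$, and the group at $o_{ii}$ is extended by $\iota$. We call the images of the $o_{ij}$ the \emph{special points}.

\begin{lem}\label{lem:euler}
Let $\varphi$ be a real-valued invariant of analytic germs of quotient singularities. Then
\[
\int_{\MK}\varphi\,d\chi-\int_{\XT}\varphi\,d\chi
=\sum_{\text{\rm bad cusps}}\ \sum_{\text{\rm special points}}\bigl(\varphi(o_{ij}^{\K})-\varphi(o_{ij}^{\T})\bigr).
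\]
\end{lem}

\begin{proof}
Only the exceptional divisors over bad cusps contribute. The Euler integral of a function invariant under a torus is its integral over the fixed locus. At a non-symmetric cusp we use the dense torus.

At a symmetric cusp we use the torus $(x_i,y_i)\mapsto(t_ix_i,t_iy_i)$, which commutes with $\iota$. Suppose $x_ix_ky_j\ne0$ at a point, with $i\ne k$. There is a $(\C^\times)^2$-invariant Laurent monomial in these three coordinates in which both $x_i$ and $x_k$ occur. It is not invariant under our torus, so the point is not fixed. By symmetry, only the special points of $\{z=0\}$ are fixed.
\end{proof}

\begin{prop}\label{prop:betti}
The varieties $\MK$ and $\XT$ have the same Betti numbers.
\end{prop}

\begin{proof}
Their cohomology is pure, so it suffices to compare the Hodge--Deligne polynomials of the exceptional divisors. In both models, the points of $\{z=0\}$ where $x$ has support $F$ and $y$ has support $F'$ form a torus $O_{F,F'}$ of dimension $|F|+|F'|-2$. In the symmetric case $\iota$ exchanges $O_{F,F'}$ and $O_{F',F}$. In both models it acts on $H^1(O_{F,F},\Q)$ with eigenvalues $1$ and $-1$, each of multiplicity $|F|-1$. This determines the polynomial of $O_{F,F}/\iota$.
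\end{proof}

For arithmetic $\Gamma$, the first assertion below is \cite[Theorem 1.1]{GKS21}. Our proof also covers the non-arithmetic cases, raised in \cite[Remark 8.4]{YZ24}. It characterizes the toroidal boundary by its discrepancy, in the spirit of \cite{Oda22}.

\begin{prop}\label{prop:toroidal}
Let $(w,S)$ satisfy $\Sigma\mathrm{INT}$. Then $\XT$ is the toroidal compactification of $\B^d/\Gamma$. The pair $(\MG,\Delta^{\BB})$ is log canonical, $(\XT,\Delta^{\T})$ is log crepant over it, and the exceptional divisors of $\XT\to\MG$ are the only divisors of log discrepancy $0$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:DM}, the pullback of $K_{\XT}+\Delta^{\T}$ to $\MK_w$ is $K_{\MK_w}+\sum(w_i+w_j)D_{ij}+E$, where $E$ is the reduced exceptional divisor. Over a cusp consider the multivalued form
\[
\frac{dz}{z}\wedge\frac{d\xi}{\prod_{i<k}(\xi_i-\xi_k)^{w_i+w_k}}\wedge\frac{d\eta}{\prod_{j<l}(\eta_j-\eta_l)^{w_j+w_l}},
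\]
where $d\xi$ and $d\eta$ generate $K_{\P^{p-1}}(p)$ and $K_{\P^{q-1}}(q)$. It is well defined because the exponents over $I$ add up to $p$ and those over $J$ add up to $q$. A suitable power descends to $\XT$ and trivializes a multiple of $K_{\XT}+\Delta^{\T}$ near the fibre. So $K_{\MG}+\Delta^{\BB}$ is $\Q$-Cartier, and $\XT\to\MG$ is log crepant.

Let $\overline X\to\MG$ be the toroidal compactification. Let $\overline\Delta$ be the sum of its boundary $T$ and the strict transform of $\Delta^{\BB}$. The pair $(\overline X,\overline\Delta)$ is a finite quotient of a smooth projective pair whose boundary is a disjoint union of abelian varieties with negative normal bundles \cite{AMRT10,Mok12}. Hence it is purely log terminal \cite[Proposition 5.20]{KM98}. By adjunction, $K_{\overline X}+\overline\Delta$ is numerically trivial on $T$, so the pair is log crepant over $\MG$ by the negativity lemma. Thus the components of $T$, one for each cusp, have log discrepancy $0$, and all other divisors have positive log discrepancy.

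Therefore $\XT$ and $\overline X$ extract the same divisor $F$ over each cusp. On both, $-F$ is relatively ample. Near the cusp, both are then the Proj of the algebra of valuation ideals of $F$.
\end{proof}

\begin{ex}\label{ex:surface}
Let $w=\frac14(3,2,1,1,1)$ and $S=\{3,4\}$. Since $|S|=2$, condition (T) of \cite{HM25b} holds. Here $\MG\cong\P(1,1,2)$. There is one good cusp and one bad cusp, the latter with $I=\{2,3,4\}$, $a=(1,2)$ and $b=(1)$. It is a smooth point with coordinates $u=x_1y_1$ and $v=x_2y_1^2$. By Lemma \ref{lem:local}, $\XT$ is the weighted blow-up with weights $(1,2)$ there, and $\MK$ is the one with weights $(2,3)$. So $\MK$ has a quotient singularity of order $3$, while $\XT$ has none. In suitable coordinates the discriminant is $v(v-u^2)=0$. It is not a normal crossing divisor, contrary to the local equation used in the proof of \cite[Proposition 2.2]{HM25b}.
\end{ex}

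\section{Proof of main results}\label{sec:proof}

\subsection{The duality defect}
Measuring the failure of Poincar\'e duality by a determinant is not a new idea; compare L\"uck's Poincar\'e torsion \cite{Luc93}. We prove the properties that we need.

Let $F$ and $F'$ be finitely generated $\Z/2$-graded abelian groups, and let $\phi\colon F_\Q\to F'_\Q$ be a graded isomorphism. Its \emph{index} is
\[
\ind\phi=\prod_{k=0,1}\left(|\det\phi_k|\cdot\frac{|(F'_k)_{\tors}|}{|(F_k)_{\tors}|}\right)^{(-1)^k},
\]
where the determinants are taken in integral bases modulo torsion. The index is multiplicative under composition and in long exact sequences. Grading homology and cohomology by parity, we have $\tau(X)=\ind(\cap[X])$.

Let $\phi$ be a morphism of bounded constructible complexes of abelian groups on a variety $Z$ which is a rational quasi-isomorphism. Filtering by the open simplices of a triangulation gives
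\begin{equation}\label{eq:indlocal}
\log\ind H_c^*(Z,\phi)=\int_Z\log\ind(\phi_z)\,d\chi .
\end{equation}
For a quotient singularity $x\in X$, put
\[
\tau_x=\prod_k|H_k(X,X\setminus x;\Z)_{\tors}|^{(-1)^k}.
\]

\begin{prop}\label{prop:tau}
Let $X$ be a projective variety with quotient singularities.
\begin{enumerate}
\item We have $\log\tau(X)=\int_X\log\tau_x\,d\chi$.
\item The graded ring $H^*(X,\Z)$ determines $\tau(X)$.
\item The $\C$-linear triangulated category $D^b(\mathrm{Coh}\,X)$ determines $\tau(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The cap product is induced by a morphism $\Z_X\to\mathbb D_X[-2d]$ to the shifted topological dualizing complex. On stalks it maps $\Z$ isomorphically onto $H_{2d}(X,X\setminus x)$, and the other local homology groups are finite. Now apply \eqref{eq:indlocal}.

(2) Up to sign, $\det P_k$ is the determinant of the cup product $H^k\times H^{2d-k}\to H^{2d}\cong\Z$ modulo torsion. The torsion of $H_j$ is isomorphic to that of $H^{j+1}$.

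(3) The category has a unique dg enhancement \cite{LO10}, and its subcategory $\Perf X$ is intrinsically defined \cite[Proposition 1.11]{Orl06}. So it determines, up to isomorphism, the homomorphism
\[
c\colon K^{\mathrm{top}}_*(\Perf X)\to K^{\mathrm{top}}_*(D^b(\mathrm{Coh}\,X))
\]
between Blanc's topological $K$-groups. The source is the topological $K$-theory $K^*(X)$, compatibly with pullback \cite[Theorem 1.1]{Bla16}. The target is the $K$-homology $K_*(X)$, compatibly with proper pushforward, and for smooth varieties the two identifications differ by Poincar\'e duality \cite{HLP20}.

Let $\pi\colon Z\to X$ be a resolution. Since $X$ has rational singularities, $c=\pi_*\pi^*$. Under the Chern characters, $c_\Q$ therefore becomes the cap product with
\[
\pi_*(\mathrm{td}(Z)\cap[Z])=[X]+(\text{classes of lower dimension}).
\]
This map is block triangular with diagonal blocks $P_k$, so its index is $\tau(X)$. Both Chern characters have index $1$, by induction on the cells of $X$, since they are integral isomorphisms for spheres. Hence $\ind c=\tau(X)$.
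\end{proof}

The map $c$ is also identified with a cap product by Konovalov \cite{Kon26}. The defect numbers he obtains from it vanish for rational homology manifolds such as ours.

\begin{lem}\label{lem:germ}
Let a finite group $G$ act faithfully on a sum of complex representations $U=U_1\oplus\dots\oplus U_s$. Suppose that each image $G_k\subset\mathrm{GL}(U_k)$ is generated by reflections. Then the origin of $U/G$ has
\[
\tau_0=\frac{|G_1|\cdots|G_s|}{|G|}.
\]
\end{lem}

\begin{proof}
For any representation $U$ of $G$, let $\delta(U)$ be the index of the pullback $H_c^*(U/G,\Z)\to H_c^*(U,\Z)$. In top degree this map is multiplication by the order of the image $\overline G\subset\mathrm{GL}(U)$, and in all other degrees the groups are finite. Since $U/G$ is a cone, universal coefficients give
\[
\delta(U)=|\overline G|\,\tau_0(U/G).
\]
As $U_k/G$ is smooth, $\delta(U_k)=|G_k|$. It remains to prove that $\delta(U\oplus U')=\delta(U)\delta(U')$.

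All four spaces $U$, $U'$, $U/G$, $U'/G$ have Euler characteristic $1$. By the K\"unneth formula, the pullback along $U\oplus U'\to U/G\times U'/G$ has index $\delta(U)\delta(U')$. So we must show that the pullback along $(U\oplus U')/G\to U/G\times U'/G$ has index $1$. Project both spaces to $U'/G$. On the fibres over the class of $u'$ we get the rational isomorphism
\[
H_c^*(U/G)\to H_c^*(U/G_{u'}).
\]
Its index is invariant under scaling $u'$, and equals $1$ at $u'=0$. The integral in \eqref{eq:indlocal} therefore vanishes.
\end{proof}

\subsection{The contribution of a cusp}
For a list $a$ of positive integers, put
\[
H(a)=\prod_{i<k}\frac{a_ia_k}{\gcd(a_i,a_k)^2},
\]
and write $a+s=(a_1+s,\dots,a_p+s)$. Note that $H=1$ on constant lists.

\begin{prop}\label{prop:formula}
We have $\tau(\MK)/\tau(\XT)=\prod_{\text{\rm bad cusps}}R$, where
\[
R=\prod_{j=1}^q\frac{H(a+b_j)}{H(a)}\ \prod_{i=1}^p\frac{H(b+a_i)}{H(b)}
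\qquad\text{or}\qquad
R=\frac1{H(a)}\prod_{j=1}^p\frac{H(a+a_j)}{H(a)},
\]
according to whether the cusp is non-symmetric or symmetric.
\end{prop}

\begin{proof}
By Proposition \ref{prop:tau}(1) and Lemma \ref{lem:euler}, it suffices to compute $\tau_x$ at the special points. Put
\[
\theta_i=\prod_k\frac{a_i}{\gcd(a_i,a_k)},\qquad
\kappa_{ij}=\prod_k\frac{a_i+b_j}{\gcd(a_i+b_j,\,a_k+b_j)},
\]
and define $\theta'_j$ and $\kappa'_{ji}$ by exchanging the roles of $a$ and $b$. Then $\prod_i\theta_i=H(a)$ and $\prod_i\kappa_{ij}=H(a+b_j)$. Applying Lemma \ref{lem:germ} to the coordinate lines of the charts gives
\begin{equation}\label{eq:tauij}
\tau_{o^{\K}_{ij}}=\frac{\kappa_{ij}\kappa'_{ji}}{\gcd(a_i,b_j)},\qquad
\tau_{o^{\T}_{ij}}=\frac{\theta_i\theta'_j}{\gcd(a_i,b_j)}.
\end{equation}
The product over all $i,j$ yields the first formula.

At a symmetric cusp, \eqref{eq:tauij} applies for $i<j$. At $o_{ii}$ we decompose the chart into the $z$-line and the $p-1$ planes $(x_k,y_k)$.

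On the Kirwan side the group has order $4a_i$. It acts on the line through $\pm1$, and on the $k$-th plane through the dihedral reflection group of order $2e$, where $e=2a_i/\gcd(2a_i,a_i+a_k)$. So
\[
\tau_{o^{\K}_{ii}}=2^{p-2}\kappa_{ii}/a_i .
\]
On the toroidal side the group has order $2a_i^2$. It acts on the line through $\mu_{a_i}$, and on the $k$-th plane through the reflection group $\mu_e\wr\Sigma_2$ of order $2e^2$, where now $e=a_i/\gcd(a_i,a_k)$. So
\[
\tau_{o^{\T}_{ii}}=2^{p-2}\theta_i^2/a_i .
\]
Altogether $R=\prod_{i,j}\kappa_{ij}\big/\prod_i\theta_i^{p+1}$, which is the second formula.
\end{proof}

\begin{ex}
Six unordered points have one cusp, which is symmetric with $a=(2,3)$. Thus $R=20\cdot30/6^3=25/9$. This can be checked directly. The cusp is a smooth point with coordinates $x_1y_1$, $x_2y_2$ and $x_1^3y_2^2+y_1^3x_2^2$. The spaces $\MK$ and $\XT$ are its weighted blow-ups with weights $(2,2,5)$ and $(2,3,6)$, and Lemma \ref{lem:germ} gives the ratio $H(2,2,5)/H(2,3,6)=100/36$.
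\end{ex}

\subsection{An arithmetic inequality}
Translation can decrease $H$; for example $H(2,4)<H(1,3)$. We show that this does not happen for lists of degrees.

\begin{prop}\label{prop:arith}
Let $a$ be a non-constant list of degrees. Then
\begin{enumerate}
\item $H(a+s)>H(a)$ for every integer $s\ge1$;
\item $\prod_{j=1}^pH(a+a_j)>H(a)^{p+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ come from $m_1\ge\dots\ge m_r$, so that $m_1\ge2$ and $p\ge2$. Put $\Phi(s)=\log H(a+s)-\log H(a)$.

\emph{Step 1: a lower bound for $\Phi$.}
For a prime power $Q$, let $u_t=u_t(Q)$ be the number of $i$ with $a_i\equiv t \pmod Q$. The form of $a$ implies
\begin{equation}\label{eq:monotone}
u_1+1\ge u_2\ge\dots\ge u_Q=u_0 .
\end{equation}
Let $\Lambda$ be the von Mangoldt function. Then $\log(xy/\gcd(x,y)^2)$ is the sum of $\Lambda(Q)$ over the $Q$ dividing exactly one of $x,y$. Hence $\log H(a+s)=\sum_Q\Lambda(Q)u_{-s}(p-u_{-s})$, and
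\begin{equation}\label{eq:Phi}
\Phi(s)=\sum_{Q\nmid s}\Lambda(Q)\,(u_{-s}-u_0)\,v,\qquad v=p-u_0-u_{-s}\ge0 .
\end{equation}

Suppose that $Q\mid s+1$. Then $u_{-s}-u_0=\#\{c:Q\nmid m_c\}-1$. This is negative only if $Q$ divides $g_s=\gcd(m_1,\dots,m_r,s+1)$, and in that case
\begin{equation}\label{eq:loss}
(u_{-s}-u_0)\,v=-(p+1)(1-2/Q)\ge-(p-1).
\end{equation}
For $Q=2$ the left side is zero. Write $g^*=g$ for odd $g$ and $g^*=g/2$ for even $g$. The terms with $Q\mid s+1$ then add up to at least $-(p-1)\log g_s^*$.

Suppose that $Q\nmid s$ and $Q\nmid s+1$. Then $Q\ge3$ and $u_{-s}-u_0=\sum_c\epsilon_Q(m_c,s)$, where
\[
\epsilon_Q(m,s)=\Bigl\lfloor\frac{m+s}Q\Bigr\rfloor-\Bigl\lfloor\frac mQ\Bigr\rfloor-\Bigl\lfloor\frac sQ\Bigr\rfloor\in\{0,1\}.
\]
If $Q\ge4$, choose a residue $t\ne0,1,-s$. By \eqref{eq:monotone}, $v\ge u_1+u_t\ge u_{-s}-1+u_0$, so $v\ge(p-1)/2$. If $Q=3$ and $u_2>u_0$, then $v=u_1\ge(p-1)/3$, again by \eqref{eq:monotone}.

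We have $\sum_Q\Lambda(Q)\epsilon_Q(m,s)=\log\binom{m+s}{s}$. Here $\epsilon_Q=0$ for $Q\mid s$, while for $Q\mid s+1$ we have $\epsilon_Q=1$ exactly if $Q\nmid m$. So the sum over the remaining $Q$ is the logarithm of
\[
C(m,s)=\binom{m+s}{s}\frac{\gcd(m,s+1)}{s+1}=\gcd(m,s+1)\prod_{x=2}^m\Bigl(1+\frac sx\Bigr).
\]
Let $\nu(m,s)=1$ if $(m,s)\equiv(2,1)\pmod3$, and $\nu(m,s)=0$ otherwise. We have proved
\begin{equation}\label{eq:bound}
\frac{\Phi(s)}{p-1}\ge\sum_c\beta(m_c,s)-\log g_s^*,\qquad
\beta(m,s)=\frac12\log C(m,s)-\frac{\nu(m,s)}6\log3 .
\end{equation}
Moreover $\beta\ge\frac13\log C\ge0$.

\emph{Step 2: proof of (1).}
If $g_s\le2$, the claim follows from \eqref{eq:bound} and $C(m_1,s)>1$. If $g=g_s\ge3$, then $m_1\ge g$ and $s\ge g-1$, so $C(m_1,s)\ge\binom{2g-1}{g}$. For $g=3$ we have $\nu=0$ and $\binom53>3^2$. For $g\ge4$ we have $\binom{2g-1}g>2g^2$. In both cases $\beta(m_1,s)>\log g$.

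\emph{Step 3: three numerical estimates.}
We claim that
\begin{align}
\beta(2,1)+\beta(2,2)&>\log2,\label{eq:n1}\\
\sum_{s=2}^m\beta(m,s)&>\log m!&&(m\ge3),\label{eq:n2}\\
\sum_{s=2}^m\bigl(\beta(m,s)-\log\gcd(m,s+1)^*\bigr)&>\log m!&&(m=4\text{ or }m\ge6).\label{eq:n3}
\end{align}
The left side of \eqref{eq:n1} is $\frac13\log3+\frac12\log2$, and $9>8$. For the others put $\Pi_m=\prod_{s=2}^mC(m,s)$. The cases $m=3,4,5$ follow from
\begin{gather*}
\Pi_3=10\cdot5>(3!)^2,\qquad \Pi_4=5\cdot35\cdot14>(2\cdot4!)^2,\\
\Pi_5=7\cdot14\cdot126\cdot42>3\,(5!)^2 .
\end{gather*}
For $m\ge6$ put $\gamma=\prod_{s=2}^m\gcd(m,s+1)\le m!$ and $N=\sum_{s=2}^m\nu(m,s)\le m/3$. Since $(1+s/x)(1+x/s)\ge4$, we have $\Pi_m\ge2^{(m-1)^2}\gamma$. So \eqref{eq:n3}, and with it \eqref{eq:n2}, follows from
\[
2^{(m-1)^2}>3^{N/3}(m!)^2\gamma .
\]
This holds for $m=6$ and $m=7$, where $N=0$ and $\gamma=36$ and $7$ respectively. For $m\ge8$ it follows from $2^{(m-1)^2}>3^{m/9}(m!)^3$. The latter holds at $m=8$ and persists because $2^{2m-1}>2(m+1)^3$.

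\emph{Step 4: proof of (2).}
We must show that $\sum_j\Phi(a_j)>\log H(a)$. By (1), it suffices to sum over the distinct entries of $a$. These are $2,\dots,m_1$, together with $1$ if $r\ge2$. Also
\[
\log H(a)\le(p-1)\sum_i\log a_i=(p-1)\sum_c\log m_c! .
\]
Sum \eqref{eq:bound} over these entries, noting that $g_1^*=1$. For a colour with $m_c=2$ we have $r\ge2$ and use \eqref{eq:n1}. For one with $m_c\ge3$ we use \eqref{eq:n2}. This proves the claim if all $g_s^*=1$. Otherwise $m_1\ge3$, and we absorb the terms $\log g_s^*$ by using \eqref{eq:n3} for the first colour. This is possible unless $m_1\in\{3,5\}$.

In the remaining case the prime $m=m_1$ divides all $m_c$, so all $m_c=m$ and $p=mr-1$. Then $\log H(a)\le r(p-r)\log m!$. We sum \eqref{eq:Phi} over $2\le s\le m$. By \eqref{eq:loss}, the only negative term is $-r(m-2)\log m\ge-r(p-r)\log m$. Each prime power $Q=x+s>m$ with $2\le x\le m$ contributes $r(p-r)\Lambda(Q)$. Thus the sum is at least $r(p-r)\log(2\cdot5^2/3)$ for $m=3$, and at least $r(p-r)\log(7^4/5)$ for $m=5$. Since $50/3>3!$ and $7^4/5>5!$, we are done.
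\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ineq} and \ref{thm:main}]
By Proposition \ref{prop:arith}, every factor $R$ in Proposition \ref{prop:formula} is greater than $1$. This proves Theorem \ref{thm:ineq}.

In Theorem \ref{thm:main}, the assertion on Betti numbers is Proposition \ref{prop:betti}. Lemma \ref{lem:local} gives (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) and (3)$\Rightarrow$(6) are clear. By Proposition \ref{prop:tau}, each of (5) and (6) implies $\tau(\MK)=\tau(\XT)$, and hence (1).
\end{proof}

\section{Applications to birational geometry}\label{sec:birational}

We now prove Theorem \ref{thm:birational}. If $\TT$ holds, then (7)--(9) follow from Theorem \ref{thm:main} and Proposition \ref{prop:toroidal}. Throughout this section we therefore assume that $(w,S)$ satisfies $\Sigma$INT and has a bad cusp, and we show that (7)--(9) fail.

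\subsection{The Kirwan pair}

\begin{prop}\label{prop:lc}
The pair $(\MK,\Delta^{\K})$ is not log canonical.
\end{prop}

\begin{proof}
Let $E^{\K}$ and $E^{\T}$ be the exceptional divisors over a bad cusp. They are different valuations by Lemma \ref{lem:local}. By Proposition \ref{prop:toroidal}, their log discrepancies for $(\MG,\Delta^{\BB})$ are some $\alpha>0$ and $0$, respectively. Near $E^{\K}$, the divisor $K_{\MK}+\Delta^{\K}$ is the pullback of $K_{\MG}+\Delta^{\BB}$ plus $\alpha E^{\K}$. The centre of $E^{\T}$ on $\MK$ lies in $E^{\K}$. So its log discrepancy for $(\MK,\Delta^{\K})$ is $-\alpha\operatorname{ord}_{E^{\T}}(E^{\K})<0$.
\end{proof}

\subsection{The possible degrees}
Let $\sigma$ be the weight of the points of $S$. Put $A=\sum a_i$ and $B=\sum b_j$, and let $\rho(a)=A/p-1$ and $\rho(b)=B/q-1$.

\begin{lem}\label{lem:list}
The degrees of a balanced set are either $(1,\dots,1)$ or one of the lists in Table \ref{tab:degrees}. The list $(2,3)$ does not occur if $n\ge7$.
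\end{lem}

\begin{table}[h]
\caption{The non-constant lists of degrees.}\label{tab:degrees}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$a$&$(1,1,2)$&$(1,2)$&$(1,2,3)$&$(1,2,3,4)$&$(2,3)$&$(2,3,4)$&$(2,\dots,6)$\\\hline
$\rho(a)$&$1/3$&$1/2$&$1$&$3/2$&$3/2$&$2$&$3$\\\hline
$\sigma$&&&$1/4$ or $1/6$&$1/6$&$1/3$&$1/4$&$1/6$\\\hline
\end{tabular}
\end{table}

\begin{proof}
Since there is a bad cusp, $2\sigma<1$. So the list $(2)$ does not occur, and $\sigma=\frac12-\frac1k$ for an integer $k\ge3$. In a balanced set with at least three elements, two indices which are not both in $S$ have total weight $1-1/k'\ge\frac12$.

Let $m=|I\cap S|\ge2$. If $|I\setminus S|\ge2$, then $I$ is the union of two such pairs, and $a=(1,1,2)$. If $|I\setminus S|=1$, then $a=(1,\dots,m)$ and $(m-1)\sigma\le\frac12$. If $I\subset S$, then $\frac1m+\frac1k=\frac12$, so $m\in\{3,4,6\}$. This gives the table.

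If $a=(2,3)$, then $\sigma=\frac13$. If also $n\ge7$, then $|J|\ge4$ and every pair in $J$ has weight at least $\frac12$. So all weights in $J$ equal $\frac14$. But $(1-\frac13-\frac14)^{-1}\notin\Z$.
\end{proof}

\subsection{$K$-equivalence and derived equivalence of stacks}
Our varieties need not have canonical singularities. So we first show that a $K$-equivalence between them is crepant.

\begin{lem}\label{lem:crepant}
Let $f\colon Z\to\XT$ and $g\colon Z\to\MK$ define a $K$-equivalence. Then the divisor $D=K_{Z/\XT}-K_{Z/\MK}$ is zero.
\end{lem}

\begin{proof}
By assumption $D\sim_\Q0$.

\emph{The case $n\le6$.} The divisor $-K_{\overline M_{0,n}}$ is big. Indeed, it is $\Q$-linearly equivalent to the sum of all boundary divisors $D_I$ with the positive coefficients $2-|I|(n-|I|)/(n-1)$, and $M_{0,n}$ is affine. In the coordinates of Lemma \ref{lem:local}, each exceptional divisor of $\MK_w$ is one of the $D_I$. So $\overline M_{0,n}\dashrightarrow\MK_w$ is a birational contraction. Hence $-K$ is big on $\MK_w$, and also on its finite quotient $\XT$.

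Put $L=-f^*K_{\XT}\sim_\Q-g^*K_{\MK}$. By \cite{BFJ09}, the volume is differentiable at $L$, and its differential $\ell$ takes the value $d\cdot\vol_{Z|F}(L)\ge0$ on a prime divisor $F$. This value is positive for all but finitely many $F$. It is zero if $F$ is exceptional for $f$ or for $g$, since then $\vol(L+tF)$ is constant for $t\ge0$. So $\ell$ vanishes on every component of $D$. If $D\ne0$, then a multiple of $D$ is the divisor of a non-constant rational function. The form $\ell$ vanishes on its divisor of poles, but is positive on a general member of the corresponding pencil. This is a contradiction.

\emph{The case $n\ge7$.} It suffices to show that $\XT$ has canonical singularities. Then $g_*D\ge0$, so $D\ge0$ by the negativity lemma, and hence $D=0$. By the Reid--Tai criterion, it is enough that all non-trivial elements of the local groups have age at least $1$.

Let a rotation by $e^{2\pi i\vartheta}$, of order $k\ge2$, fix a stable point of $\mathcal P$. Its age on the tangent space to the orbit is $1$, so we need age at least $2$ on the tangent space to $\mathcal P$. A free orbit of $k$ marked points contributes $(k-1)/2$, and stability forces there to be one. A cluster of $m$ points of one colour at $0$ or $\infty$ contributes $\sum_{j=1}^m\{\pm j\vartheta\}$, where braces denote fractional parts. This is at least $m/4$ for $k=2,4$, and at least $m/3$ for $k=3$. So the age is at least $2$ for $k\ge5$, at least $\frac32+\frac34$ for $k=4$, and at least $\frac73$ for $k=3$. For $k=2$ it is at least $\frac74$ and lies in $\frac12\Z$.

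Over a cusp, the non-canonical locus is closed and invariant under the torus of Lemma \ref{lem:euler}. So it suffices to treat the special points. A non-trivial element $(e^{2\pi i\alpha},e^{2\pi i\beta})$ of $\mu_{a_i}\times\mu_{b_j}$ has age
\[
\sum_k\{a_k\alpha\}+\sum_l\{b_l\beta\}+\{-\alpha-\beta\}.
\]
We claim that $\sum_k\{a_k\alpha\}\ge\{\alpha\}$. This is clear if some $a_k$ is congruent to $1$ modulo the order of $\alpha$. Otherwise, by Lemma \ref{lem:list}, $a=(2,\dots,m)$ with $m\ge4$, and $\alpha$ has order $m$. The sum is then $\frac{m-1}2-\{\alpha\}\ge\{\alpha\}$. The same holds for $b$, so the age is at least $\{\alpha\}+\{\beta\}+\{-\alpha-\beta\}\ge1$. Finally, an element exchanging $x$ and $y$ has two opposite eigenvalues on each of the $p-1\ge2$ planes $(x_k,y_k)$, so its age is at least $1$.
\end{proof}

For a quotient singularity $x\in X$, let $G_x\subset\mathrm{GL}_d(\C)$ be its local group without reflections. For a root of unity $\zeta$, put
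\[
e_\zeta(X)=\int_X\#\{\text{conjugacy classes of }h\in G_x\text{ with }\det h=\zeta\}\,d\chi .
\]

\begin{lem}\label{lem:ezeta}
If {\rm(8)} or {\rm(9)} holds, then $e_\zeta(\MK)=e_\zeta(\XT)$ for all $\zeta$.
\end{lem}

\begin{proof}
Let $\XX$ be the smooth stack associated with $X$, and let $I\XX$ be its inertia stack. Then $e_\zeta(X)$ is the sum of the Euler numbers of the coarse spaces of those components of $I\XX$ whose age $t$ satisfies $e^{2\pi it}=\zeta$. So it is determined by the rationally graded orbifold Hodge numbers. By Yasuda's theorem \cite{Yas06}, these agree for crepant birational smooth proper Deligne--Mumford stacks. With Lemma \ref{lem:crepant}, this settles case (8).

An equivalence as in (9) is a Fourier--Mukai functor \cite[Theorem 1.1]{Kaw04} and commutes with Serre functors. As for smooth varieties, it therefore preserves the groups $\mathrm{Ext}^*_{\XX\times\XX}(\delta_*\OO,\delta_*\omega^{k+1})$ for all $k\in\Z$, where $\delta$ is the diagonal. The cohomology sheaf of $L\delta^*\delta_*\OO$ in degree $-i$ is the direct image of $\Omega^i_{I\XX}$; this is the Hochschild--Kostant--Rosenberg theorem for orbifolds, see \cite{FPSS25}. By adjunction and Serre duality, the Euler characteristic of the Ext groups is
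\[
(-1)^d\sum_i(-1)^i\chi\bigl(I\XX,\Omega^i_{I\XX}\otimes\omega_\XX^{-k}\bigr).
\]
By the orbifold Riemann--Roch theorem \cite{Kws79} and Gauss--Bonnet, the sum equals
\[
\int_X\frac1{|G_x|}\sum_{\substack{h,h'\in G_x\\ hh'=h'h}}(\det h)^k\,d\chi=\sum_\zeta\zeta^ke_\zeta(X).
\]
These numbers, for all $k$, determine the $e_\zeta(X)$.
\end{proof}

\begin{prop}\label{prop:differ}
There is a root of unity $\zeta$ with $e_\zeta(\MK)\ne e_\zeta(\XT)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:euler}, only the special points over bad cusps matter. There $\gcd(a)=\gcd(b)=1$ by Lemma \ref{lem:list}, and one of the lists contains two consecutive integers. So neither \eqref{eq:K} nor \eqref{eq:T} contains a reflection. Thus $G_x$ is $\mu_{a_i+b_j}$ at $o_{ij}^{\K}$ and $\mu_{a_i}\times\mu_{b_j}$ at $o_{ij}^{\T}$, except when the cusp is symmetric and $i=j$. By \eqref{eq:chart}, the determinant at $o_{ij}^{\K}$ is the character of weight
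\begin{equation}\label{eq:det}
A-B-d\,a_i \pmod{a_i+b_j}.
\end{equation}
Let $N$ be an even common multiple of all degrees at all cusps. At every special point of $\XT$, the group $G_x$ is generated by elements of order dividing $N$, so $\det^N=1$. Hence we are done if the order of \eqref{eq:det} fails to divide $N$ at one special point of $\MK$: the sum of the $e_\zeta$ with $\zeta^N\ne1$ is then larger for $\MK$ than for $\XT$.

\emph{Case 1: some cusp has $a=(2,\dots,6)$.} Take $N=60$. We have $A=20$ and $d=q+4$. If $b=(2,\dots,6)$, then \eqref{eq:det} is $-27$ modulo $7$ at $(a_i,b_j)=(3,4)$. If $b=(1,2,3)$, it is $-28$ modulo $9$ at $(6,3)$. For all other $b$ compatible with $\sigma=\frac16$, the list $b$ contains $1$ and $B-q\in\{0,1,6\}$. Then \eqref{eq:det} is $24-(B-q)\not\equiv0$ modulo $7$ at $(6,1)$. In each case the order is $7$ or $9$.

\emph{Case 2: the list $(2,\dots,6)$ does not occur, and some cusp appears in Table \ref{tab:det}.} All degrees are at most $4$, so we take $N=12$. The table exhibits a determinant of order $5$ or $7$.

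\begin{table}[h]
\caption{The determinant at a special point of $\MK$.}\label{tab:det}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$a$&$b$&$d$&$(a_i,b_j)$&$A-B-da_i$&order\\\hline
$(2,3)$&$(2,3)$&3&$(2,3)$&$-6$&5\\
$(2,3,4)$&$(1,2)$&4&$(3,2)$&$-6$&5\\
$(2,3,4)$&$(1,2,3)$&5&$(3,2)$&$-12$&5\\
$(2,3,4)$&$(2,3,4)$&5&$(3,4)$&$-15$&7\\
$(1,2,3,4)$&$(1,2,3)$&6&$(2,3)$&$-8$&5\\
$(1,2,3,4)$&$(1,2,3,4)$&7&$(2,3)$&$-14$&5\\\hline
\end{tabular}
\end{table}

\emph{Case 3: all other pairs.} A symmetric cusp requires $S=\{1,\dots,n\}$, so $n\in\{6,8,12\}$, and these pairs have been treated. Each bad cusp therefore contributes
\begin{equation}\label{eq:euler}
\sum_{i,j}(a_i+b_j-a_ib_j)=pq\bigl(1-\rho(a)\rho(b)\bigr)
\end{equation}
to $\sum_\zeta\bigl(e_\zeta(\MK)-e_\zeta(\XT)\bigr)$, the difference of the stringy Euler numbers. By Table \ref{tab:degrees}, and since $a$ and $b$ belong to the same $\sigma$, this contribution is positive unless $a=b=(1,2,3)$, when it is zero.

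If such a cusp occurs, then $|S|=6$. The value $\sigma=\frac16$ would make $S$ balanced and put us in Case 1. So $\sigma=\frac14$ and $w=(\frac14)^8$. Four points of $S$ then give another cusp, with $a=(2,3,4)$ and $b=(1,1,2)$, which contributes $3$. Thus the total is always positive.
\end{proof}

Proposition \ref{prop:lc} shows that (7) fails. Lemma \ref{lem:ezeta} and Proposition \ref{prop:differ} show that (8) and (9) fail. This completes the proof of Theorem \ref{thm:birational}.

\end{document}
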